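\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\def\F{\mathscr{F}_{k,t+1}}
\begin{document}
\title{Sharp thresholds for digraphs containing at most $t$ walks of a given length with the same endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge k+4\ge 8$, and consider the digraphs of order $n$ in which any two vertices are joined by at most $t$ walks of length $k$. We prove that their maximum size equals the size of the $k$-partite Tur\'an graph if and only if $t<\prod_{i=0}^{k-4}\lfloor (n+i)/k\rfloor$. We also determine exactly when the extremal digraphs are the balanced blow-ups of a transitive tournament. This proves a conjecture of Lyu. For fixed $k$, we obtain the maximum size for all $t$ up to a constant multiple of $n^{k-2}$.
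\end{abstract}

\section{Introduction}

Tur\'an's theorem gives the maximum size of a graph with no $K_{k+1}$, and shows that only the balanced complete $k$-partite graph attains it. One more edge forces many copies of $K_{k+1}$, a phenomenon studied by Rademacher, Erd\H os, and Lov\'asz and Simonovits; see \cite{LS}. This paper concerns a similar phenomenon for walks in digraphs.

Our digraphs may have loops but have no parallel arcs, and all walks are directed. The {\it order} of $D$ is its number of vertices, and the {\it size} $f(D)$ is its number of arcs. Let $\mu_k(D)$ be the largest entry of the $k$-th power of the adjacency matrix of $D$. We call $D$ {\it $\F$-free} if $\mu_k(D)\le t$, that is, if no $t+1$ distinct walks of length $k$ share their initial vertex and their terminal vertex. Write $ex(n,\F)$ for the maximum size of an $\F$-free digraph of order $n$, and $Ex(n,\F)$ for the set of digraphs attaining it. Zhan posed the case $t=1$ of the following problem, and Huang and Lyu \cite{HL1} posed the general case.

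\begin{problem}\label{pro}
Determine $ex(n,\F)$ and $Ex(n,\F)$ for positive integers $n,k,t$.
\end{problem}

For $t=1$, Wu \cite{WU} treated $k=2$, and Huang and Zhan \cite{HZ} treated $k\ge n-1\ge4$. Huang, Lyu and Qiao \cite{HLQ} proved that the maximum size is that of the $k$-partite Tur\'an graph when $n\ge k+4\ge 8$. They also proved that the extremal digraphs are the balanced blow-ups of the transitive tournament of order $k$ when $n\ge k+5\ge10$. Lyu \cite{L4} found the extremal digraphs for $k=4$, and Huang and Lyu \cite{HL3} solved the case $k=3$, $n\ge16$.

For general $t$, Lyu \cite{L1} obtained the same extremal digraphs when $k\ge 6t+1$ and $n\ge k+5+\lfloor\log_2t\rfloor$. In \cite{L2} the condition on $k$ was relaxed to
$$k\ge\max\left\{2t+1,\ 2\left\lceil\sqrt{2t+9/4}+1/2\right\rceil+3\right\}.$$
These results need $t<k/2$, however large $n$ is. Let $z(t)$ be the least integer such that $Ex(n,\F)$ consists of the transitive tournaments whenever $k\ge n-1\ge z(t)$. Lyu \cite[Conjecture 4]{L2} conjectured that $Ex(n,\F)$ consists of the balanced blow-ups whenever $k\ge z(t)$ and $n$ is sufficiently large.

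For every pair $n\ge k+4\ge8$ we find all $t$ for which each conclusion of \cite{HLQ} holds. Section 2 states this result. Section 3 reduces it to counting walks in special digraphs, section 4 counts these walks, and section 5 completes the proof. Section 6 treats $k=3$ and discusses what remains open.

\section{Main result}

For disjoint digraphs $D_1,D_2$, let $D_1\Rightarrow D_2$ be their union together with all arcs from $D_1$ to $D_2$. A set of vertices is regarded as a digraph without arcs. We call $V_1\Rightarrow\cdots\Rightarrow V_k$ a {\it blow-up} with classes $V_1,\ldots,V_k$; it has all arcs from $V_i$ to $V_l$ for $i<l$. It is {\it balanced} if the class sizes differ by at most one. These are the completely transitive tournaments of \cite{HLQ}.

Write $n=sk+r$ with $0\le r<k$. A balanced blow-up of order $n$ with $k$ classes has class sizes $n_i=\lfloor (n+i-1)/k\rfloor$, $1\le i\le k$, and size
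$$g(n,k)=\binom n2-\binom s2k-sr.$$
Put
$$P=P(n,k)=n_1n_2\cdots n_{k-3},\qquad Q=\left(1-\frac1{\max\{s,2\}}\right)P.$$

\begin{theorem}\label{main}
Let $n\ge k+4\ge8$ and $t\ge1$ be integers.
\begin{itemize}
\item[(i)] $ex(n,\F)=g(n,k)$ if and only if $t<P$.
\item[(ii)] $Ex(n,\F)$ is the set of balanced blow-ups of order $n$ with $k$ classes if and only if $t<Q$.
\item[(iii)] If $t<\lfloor s/200\rfloor P$, then $ex(n,\F)=g(n,k)+\lfloor t/P\rfloor$.
\end{itemize}
\end{theorem}

We have $P\ge2$ throughout this range, and $Q>1$ when $n\ge k+5\ge10$. So the case $t=1$ contains the main theorem of \cite{HLQ}. Our constructions have no loops, so the theorem also holds for loopless digraphs.

For fixed $k\ge4$, both $P$ and $Q$ are asymptotic to $(n/k)^{k-3}$. Since $z(t)\ge z(1)=4$ (see \cite{HZ}), part (ii) proves Lyu's conjecture, with the hypothesis $k\ge z(t)$ weakened to $k\ge4$.

We will use the following consequence of Tur\'an's theorem. A digraph with no walk of length $k$ is acyclic, and its vertices fall into at most $k$ independent sets according to the length of the longest walk starting at them. Hence, for $n\ge k$,
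\begin{equation}\label{turan}
\mu_k(D)=0\ \text{ implies }\ f(D)\le g(n,k),
\end{equation}
with equality only for balanced blow-ups with $k$ classes.

\section{Reduction to staircase digraphs}

Let $W_i(H)$ be the number of walks of $H$ with $i$ {\it vertices}, where $W_0(H)=1$, and let $Z_H=\sum_{i\ge0}W_i(H)X^i$. Note that $Z_{H_1\Rightarrow H_2}=Z_{H_1}Z_{H_2}$. We say $x$ {\it dominates} $x'$ if $x\to x'$ is an arc. A {\it source} has in-degree zero and a {\it sink} has out-degree zero.

A {\it staircase} is a digraph on $\{1,\ldots,m\}$ with a nondecreasing out-degree function $\varphi$ such that $i\to l$ if and only if $l\le\varphi(i)$. It is {\it full} if $\varphi(i)\ge i-1$ for all $i$. Given a digraph $H$, label its vertices in nondecreasing order of out-degree, and let $H^*$ be the staircase with the same out-degrees. The first lemma is a rearrangement argument of the kind introduced by Schwarz \cite{S}.

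\begin{lemma}\label{sort}
For all $i$ and $l$, at least as many walks of length $l$ start at $i$ in $H$ as in $H^*$.
\end{lemma}
\begin{proof}
Let $h_l(i)$ be the number of these walks in $H^*$. It is nondecreasing in $i$, since the out-neighbourhoods are nested. By induction on $l$, the number in $H$ is at least
$\sum_{i\to x}h_{l-1}(x)\ge\sum_{x\le\varphi(i)}h_{l-1}(x)=h_l(i)$.
\end{proof}

Let $D(a,b,H)=A\Rightarrow H\Rightarrow B$, where the {\it ends} $A$ and $B$ are sets of sizes $a$ and $b$. The inner vertices of any walk of this digraph lie in $H$, so
\begin{equation}\label{inner}
\mu_k(D(a,b,H))\le W_{k-1}(H).
\end{equation}
The next lemma passes from the largest entry $\mu_k$ to a total number of walks. The loss of a factor $1+y$ is compensated by $by$ additional arcs.

\begin{lemma}\label{ends}
Let $k\ge3$ and let $D$ be a digraph of order $n$ with at least one arc. After reversing all arcs of $D$ if necessary, there are integers $a\ge y\ge0$, $b\ge0$ and a digraph $H$ of order $n-a-b$ such that
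$$W_{k-1}(H)\le(1+y)\mu_k(D),\qquad f(D(a,b,H))\ge f(D)+by.$$
If $y=0$ and the second inequality is an equality, then $D$ has the same out-degree sequence as $D(a,b,H)$, and every non-sink of $D$ dominates every sink.
\end{lemma}
\begin{proof}
We may assume that the maximum out-degree $\Delta^+$ is at most the maximum in-degree $\Delta^-$. Let $b$ be the number of sinks, and let $D'$ be obtained by deleting them. Let $u$ have maximum out-degree $m$ in $D'$, and let $v$ have in-degree $\Delta^-$ in $D$. Put $a=n-b-m$ and $y=n-b-\Delta^-$. Then $0\le y\le a$, and exactly $y$ vertices of $D'$ do not dominate $v$. Let $H$ be the subdigraph of $(D')^*$ induced by $\{1,\ldots,m\}$.

Consider the walks of length $k-1$ from $u$ in $D'$. By Lemma \ref{sort} there are at least $W_{k-1}(H)$ of them. At most $\mu_k(D)$ of them end at a vertex dominating $v$. Each of the other $y$ vertices has an out-neighbour in $D$, so it is the end of at most $\mu_k(D)$ of them. This gives the first inequality. The second follows from
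$$f(D)\le f(D')+b(n-b-y),\qquad f(D')\le f(H)+am.$$
If both are equalities and $y=0$, then every vertex of $D'$ dominates every sink and $(D')^*=A\Rightarrow H$. This proves the last assertion.
\end{proof}

From now on $K=k-1$. A {\it switch} in a staircase deletes one arc and adds an arc between two distinct vertices that were nonadjacent. A {\it step} is either a {\it sorting} $H\mapsto H^*$, or a switch that does not increase $W_K$. Steps preserve order and size, and by Lemma \ref{sort} they never increase $W_K$. We call $H$ {\it reduced} if it is a full staircase, or if
\begin{equation}\label{poly}
Z_H=(1+cX+\tau X^2)\prod_{i=1}^p(1+a_iX)
\end{equation}
for integers $p,c\ge0$, $a_i\ge1$ and $0\le\tau\le c^2/4$.

These polynomials are the clique polynomials of the graphs that Lov\'asz and Simonovits \cite{LS} conjectured to have the fewest cliques. Their conjecture was recently proved for triangles, and for larger cliques in graphs of sufficiently large order \cite{LSC}. We need a statement about walks for every order, and this has a short direct proof.

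\begin{lemma}\label{reduce}
Every digraph can be turned into a reduced digraph by finitely many steps.
\end{lemma}
\begin{proof}
Among the staircases reachable by steps, choose $H$ with $W_K(H)$ minimum. Subject to this, minimize $U=\sum_i\max\{\varphi(i)-i+1,0\}$, and then maximize $\sum_i\varphi(i)^2$. By convexity, sorting the out-degrees of a labelled digraph does not increase $U$. Suppose $H$ is not full, say $\varphi(i)\le i-2$.

We first show that $U=0$. Otherwise $x'=\varphi(x)\ge x$ for some $x$. Delete $x\to x'$ and add $i\to i-1$. A new walk uses $i\to i-1$ exactly once; its earlier vertices are at least $i$ and its later vertices are at most $i-2$. Remove this pair from the walk. Then insert $x,x'$ just before the first vertex that is at most $x$, or at the end if there is none. As $\varphi$ is nondecreasing, the result is a walk of $H$ through $x\to x'$. The map is injective: the inserted pair begins at the first vertex that is at most $x$, and the removed pair belongs between the vertices at least $i$ and the others. So the switch is a step. It decreases $U$, and sorting gives a contradiction.

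Thus all arcs go to smaller labels. Write
$$H=I_1\Rightarrow\cdots\Rightarrow I_l\Rightarrow C\Rightarrow I_{l+1}\Rightarrow\cdots\Rightarrow I_p$$
with nonempty independent sets $I_1,\ldots,I_p$ and with $C$ as small as possible. If $W_3(C)=0$, then $C$ is bipartite and (\ref{poly}) holds.

Suppose $W_3(C)>0$. In the inherited order $C$ is a staircase. Let $z$ be its largest non-source and $z'$ its smallest non-sink, so that $z'\le z$. Within $C$, the $h\ge1$ in-neighbours of $z$ are sources and the $h'\ge1$ out-neighbours of $z'$ are sinks. By the minimality of $C$, some source does not dominate $z$, and $z'$ does not dominate some sink. Hence there are two switches, which change $(h,h')$ to $(h+1,h'-1)$ and to $(h-1,h'+1)$.

As a function of these two numbers, $W_K$ has the form $\alpha_0+\alpha_1h+\alpha_2h'+\alpha_3hh'$ with $\alpha_3\ge0$. So the average of its values after the two switches is at most $W_K(H)$. By minimality both values equal $W_K(H)$. The first switch transfers an out-arc from $z'$ to a vertex with a larger label. It keeps $U=0$ and increases $\sum\varphi(i)^2$, and sorting again gives a contradiction.
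\end{proof}

\section{Walks in reduced digraphs}

In this section $n\ge k+4\ge8$, and we put
$$j=k-3=K-2,\qquad q=n_j\ge2,\qquad L=n_1+\cdots+n_j.$$
We write $\binom z2=z(z-1)/2$ for every real $z$. If $x_1,\ldots,x_k$ are nonnegative integers with sum $n$, their {\it defect} is
$$\theta=g(n,k)-\sum_{i<l}x_ix_l=\sum_{i=1}^k\binom{x_i-s}2\ge0.$$

\begin{lemma}\label{part}
Let $a,b,c,a_1,\ldots,a_j$ be nonnegative integers with sum $n$ and defect $\theta$. Put $d=L-\sum a_i$ and $S=\prod a_i$.
\begin{itemize}
\item[(i)] $d\le a+b+c-3q$ and $\theta\ge d+\binom{a-q}2+\binom{b-q}2+\binom{c-q}2$.
\item[(ii)] If all $k$ numbers are positive, then $S\ge(1-\theta/q)P$.
\item[(iii)] If the $a_i$ are at least $w\ge1$ and differ by at most one, and $S<P$, then $d\ge1$, $q>w$ and $P\le(1+1/w)^dS$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first inequality holds since $n\ge L+3q$. If $q=s$, the second follows from $\binom{a_i-s}2\ge s-a_i$. If $q=s+1$, it follows from $a+b+c-3q=d$ and $\binom{x-s}2=\binom{x-q}2+x-q$.

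(ii) Order the numbers as $x_1\le\cdots\le x_k$. We prove the bound for $x_1\cdots x_j$ by induction on $\theta$, and may assume $0<\theta<q$. Then $\gamma=x_k-x_1-1\ge1$. Moving a unit from a largest part to $x_1$ lowers the defect by $\gamma$. It suffices to show that $x_1\cdots x_j$ is at least $1-\gamma/q$ times the new product of the $j$ smallest parts.

If $x_k>q$, this ratio is at least $1-1/(x_1+1)$, and $\gamma(x_1+1)\ge x_k-1\ge q$. Otherwise $x_k=q$. Since $n\ge(q-1)k+4$, also $x_j=q$, and we take the unit from $x_j$. The ratio is then at least $1-\gamma/((x_1+1)(q-1))\ge1-\gamma/q$.

(iii) If $d\le0$ or $q\le w$, then $P\le S$. Otherwise we reach $n_1,\ldots,n_j$ by increasing a smallest $a_i$ by one, $d$ times.
\end{proof}

Let $w$ be a positive integer and $\rho=1+1/w$. We need the following estimates, where $z$ is an integer:
\begin{gather}
\rho^z\le\frac{2w+1+z}{2w+1-z}\quad(0\le z\le2w),\qquad\rho^z\le z+1\quad(0\le z\le2w-1),\label{rho1}\\
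\rho^{2w-2}\le w+1,\qquad\rho^{3w-2}\le4w+2,\qquad\rho^{4w}\le16w.\label{rho2}
\end{gather}
The first is an equality for $z=0,1$, and follows from the convexity of $\log\frac{1+x}{1-x}$ on $[0,1)$. It gives the second for $z=2w-1$, and convexity gives the other values. The inequalities (\ref{rho2}) follow from $\rho^w<e$ when $w\ge7$, and by substitution when $w\le6$.

If $D(a,b,H)$ has order $n$, we define its {\it surplus} by
$$\sigma=f(D(a,b,H))-g(n,k).$$
The next lemma is the main estimate. Its proof minimizes a linear combination of the number of walks and the size, following an idea that Bollob\'as \cite{B} used for cliques.

\begin{lemma}\label{key}
Let $D(a,b,H)$ have order $n$ and surplus $\sigma$, where $a,b\ge1$, $H$ is reduced and $M=W_K(H)>0$. Let $\lambda=P/\nu$, where the integer $\nu$ and the number $\kappa$ satisfy one of the following:
\begin{itemize}
\item[(A)] $b=\nu=1$ and $\kappa=\lambda$;
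\item[(B)] $2\le\nu\le q$, either $b\le\nu$ or $\nu=q$, and $\kappa=(\nu-1)\lambda$;
\item[(C)] $\nu=21\le q$ and $\kappa=q\lambda/2$.
\end{itemize}
Then $M-\lambda\sigma\ge\kappa$, or else (C) holds and $M\ge\sigma P$.
\end{lemma}
\begin{proof}
Fix $n$, $\nu$ and one of the three conditions, and write $\Psi=M-\lambda\sigma$. Each condition is preserved when $b$ decreases to a smaller positive integer.

\medskip
{\it{\bf Claim 1.} Suppose (\ref{poly}) holds with $p=j$, $\tau\ge1$ and $S=\prod a_i\ge\lambda$. Then $\Psi\ge\kappa$, or else (C) holds, $M\ge\sigma P$ and $\tau<c-1$.}
\medskip

Let $\theta$ be the defect of $a,b,c,a_1,\ldots,a_j$. Then $M=\tau S$, $\sigma=\tau-\theta$ and
$$\Psi=\tau(S-\lambda)+\lambda\theta.$$
Under (B), Lemma \ref{part}(ii) gives $\Psi\ge S-\lambda+\lambda\theta\ge P-\lambda=\kappa$. Under (A) we are done if $\theta\ge1$. If $\theta=0$, the parts are $n_1,\ldots,n_k$ in some order, and $b=1$ forces $s=1$, $q=2$. Then $abc\le4$ while $n_{k-2}n_{k-1}n_k=8$. So $S\ge2P$ and $\Psi\ge\lambda$.

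Under (C) we are done if $\theta\ge q/2$. Otherwise $S\ge P/2\ge2\lambda$, and we are done if $\tau\ge q/2$. In the remaining case,
$$M\ge\tau(1-\theta/q)P=\bigl(\sigma+\theta(1-\tau/q)\bigr)P\ge\sigma P.$$
Also $\binom{c-s}2\le\theta<q/2$ and $q\ge21$ force $c>q/2+1>\tau+1$. This proves Claim 1.

\medskip
{\it{\bf Claim 2.} If $H$ is a blow-up with at least $K$ nonempty classes, then $\Psi\ge\kappa$.}
\medskip

Among all such triples $(a,b,H)$ choose one with $\Psi$ minimum, and subject to this with the fewest classes. Let the class sizes be $a_1\le\cdots\le a_p$. Put $u=a_1$, $v=a_2$ and $c=u+v$. Let $S$ and $S'$ be the elementary symmetric functions of degrees $j$ and $j+1$ in $a_3,\ldots,a_p$.

Suppose $S\ge\lambda$. Merging the first two classes lowers $\Psi$ by $uv(S-\lambda)\ge0$, so $p=K$. Now Claim 1 applies with $\tau=uv\ge c-1$, and we are done. Hence we assume $S<\lambda$, that is,
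\begin{equation}\label{small}
\nu S<P.
\end{equation}
If $a_p\ge a_1+2$, moving a vertex from the last class to the first lowers $\Psi$ by at least $(a_p-a_1-1)(\lambda-S)>0$. So the $a_i$ differ by at most one. Moving a vertex from an end of size $x\ge2$ to the first class raises $M$ by $vS+S'$ and $\sigma$ by $x-1-u$. Therefore
\begin{equation}\label{stuck}
\lambda(x-1-u)\le vS+S'\quad\text{and}\quad x<c+1+S'/S\qquad\text{for }x\in\{a,b\}.
\end{equation}
Both inequalities are trivial for $x=1$.

\medskip
{\it Case 1.} $p>K$. We show that (\ref{small}) fails. Write
$$\ell=a_3+\cdots+a_p=(j+1)(w+1)-i,\qquad1\le i\le j+1.$$
The balanced partition of $\ell$ into $j+1$ parts has $i$ parts equal to $w\ge v$ and $j+1-i$ parts equal to $w+1$. Let $\Pi$ be the product of its $j$ largest parts. Balancing two parts never decreases an elementary symmetric function, so $S$ is at least the value for this partition. Thus
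\begin{equation}\label{R}
R:=\frac S\Pi\ge i+(j+1-i)\frac w{w+1}.
\end{equation}
Apply Lemma \ref{part} to $a$, $b$, $c+w$ and the $j$ factors of $\Pi$. With $\rho=1+1/w$ and $d=L-(\ell-w)$, we get $q=w+\delta$ for some $\delta\ge1$, and
\begin{equation}\label{dd}
\nu R<P/\Pi\le\rho^d,\qquad1\le d\le a+b-3\delta.
\end{equation}
Since $L\le jq$, we also have
\begin{equation}\label{dd2}
d\le(i-1)\delta+(j+1-i)(\delta-1)=(j+1)(\delta-1)+i-\delta.
\end{equation}

We assert that
\begin{equation}\label{dd3}
d\le2w-2\delta+b\quad\text{and}\quad d\le4w-\delta.
\end{equation}
This is clear if $d+\delta<w$. Otherwise (\ref{dd2}) gives $(w-i)/(j+1)\le\delta-1$. Any $j$ of $a_3,\ldots,a_p$ have sum at least $jv$, so $(j+1)S'\le(\ell-jv)S$. By (\ref{stuck}),
$$a,b<2v+1+\frac{\ell-jv}{j+1}\le2w+1+\frac{\ell-jw}{j+1}=2w+2+\frac{w-i}{j+1}.$$
Hence $a,b\le2w+\delta$, and (\ref{dd3}) follows from (\ref{dd}). In each subcase below we prove $\rho^d\le\nu R$, which contradicts (\ref{dd}). Note that (\ref{R}) and (\ref{dd2}) give
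\begin{equation}\label{R2}
R\ge1+d/\delta\qquad\text{if }\delta\le w+1.
\end{equation}

{\it Subcase 1.1.} $b\le\nu<q$. If $\delta\ge w+2$, then (\ref{dd3}) gives $d\le b-1$ and $d\le3w-\delta-1<2w$. So $\rho^d\le d+1\le\nu$ by (\ref{rho1}). If $\delta\le w+1$, then $b\le2w$, so $\rho^{b-1}\le b\le\nu$. We are done unless $z=d-b+1\ge1$. In that case $z\le2w+1-2\delta$ by (\ref{dd3}), and (\ref{rho1}) and (\ref{R2}) give $\rho^z\le1+z/\delta\le R$.

{\it Subcase 1.2.} $\nu=q$ or $\nu=21$. If $\delta\ge w+2$, then $d\le3w-2$. Hence $\rho^d<e^3<21$, and by (\ref{rho2}) and (\ref{R}),
$$\rho^d\le4w+2=(2w+2)\left(1+\frac w{w+1}\right)\le qR.$$
If $\delta\le w+1$, it suffices by (\ref{R2}) and convexity to prove $\rho^d\le\nu(1+d/\delta)$ at $d=0$ and at $d=4w-\delta$. The first is trivial. At the second, $\rho^\delta\ge1+\delta/w$ gives
$$\frac{\rho^d}{1+d/\delta}\le\frac{\rho^{4w}\delta}{4(w+\delta)}.$$
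The right side is less than $e^4/4<21$. By (\ref{rho2}) it is also at most $4w\delta/(w+\delta)\le q$.

\medskip
{\it Case 2.} $p=K$. Now $S=a_3\cdots a_p$ and $S'=0$, so $a,b\le c\le2v$ by (\ref{stuck}). Let $\theta$ and $d$ be as in Lemma \ref{part} for $a,b,c,a_3,\ldots,a_p$, and put $\rho=1+1/v$. Then $M=uvS$, $\sigma=uv-\theta$, $q=v+\delta$ with $\delta\ge1$, and
\begin{equation}\label{case2}
\nu<P/S\le\rho^d,\qquad1\le d\le a+b+c-3q\le3v-3\delta.
\end{equation}
In particular $v\ge2$ and $\nu<e^3<21$, so (C) does not hold.

{\it Subcase 2.1.} $b\le\nu$ and $3\le\nu<q$. Here $d\le4v+\nu-3q$. If $\nu>v+1$, then $d\le2v-2$ and $\rho^d\le v+1<\nu$ by (\ref{rho2}). If $\nu\le v+1$, then $\rho^d\le\rho^{v-3+\nu}\le\nu$. Indeed, the last inequality holds for $\nu=3$ and for $\nu=v+1$, and hence in between by convexity. Both alternatives contradict (\ref{case2}).

{\it Subcase 2.2.} $b\le\nu\le2$. Here $\kappa=\lambda$. From (\ref{case2}) we get $\nu\le d\le v+\nu-3$, so $v\ge3$ and $d\le v-1$. Also $b-q\le1-v$ and $(a-q)+(c-q)\ge d+v-1$. By Lemma \ref{part}(i) and convexity,
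$$\theta\ge d+\binom v2+\frac{(d+v-1)(d+v-3)}4=vd+\binom v2+\frac{(v-d)^2-4v+3}4\ge vd+1.$$
Therefore
$$M/\lambda\ge uv\rho^{-d}\ge uv\left(1-\frac d{v+1}\right)\ge uv-vd\ge\sigma+1.$$

{\it Subcase 2.3.} $\nu=q$. By (\ref{rho2}) and (\ref{case2}), $d\ge2v-1$. Lemma \ref{part}(i) and convexity give
\begin{equation}\label{theta}
\theta\ge d+3\binom{d/3}2=\frac{d(d+3)}6\ge\frac{(2v-1)(v+1)}3.
\end{equation}
If $v=2$, then (\ref{case2}) forces $d=3$ and $c=4$. So $\sigma\le1$ and $M\ge4(2/3)^3P>P$, which gives $\Psi\ge\kappa$.

Let $v\ge3$ and $x=\max\{a,b\}$. By (\ref{stuck}) we have $M\ge\lambda u(x-1-u)$, and so $\Psi/\lambda\ge\theta-u(c+1-x)$. Since $2x\ge3q+d-c$,
$$1\le c+1-x\le\left\lfloor\frac{v+3-3\delta}2\right\rfloor\le\lfloor v/2\rfloor-(\delta-1).$$
Hence $u(c+1-x)+q-1\le v\lfloor v/2\rfloor+v$. By (\ref{theta}), the integer $\theta$ is at least $v\lfloor v/2\rfloor+v$: we have $\theta\ge7$ for $v=3$, $\theta\ge12$ for $v=4$, and $\theta\ge v^2/2+v$ for $v\ge5$. Thus $\Psi\ge(q-1)\lambda=\kappa$. This proves Claim 2.

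\medskip
Now suppose $H$ satisfies (\ref{poly}). Since $M>0$, we have $p\ge j$. The quantity $\Psi$ is an affine function of $\tau$, and for $\tau=0$ or $\tau=\lfloor c^2/4\rfloor$ the polynomial (\ref{poly}) is that of a blow-up. If $p>j$, then $M>0$ shows that both blow-ups have at least $K$ nonempty classes, and Claim 2 applies. If $p=j$ and $\prod a_i<\lambda$, then $\Psi$ decreases with $\tau$, and Claim 2 applies at $\tau=\lfloor c^2/4\rfloor$. The remaining case is Claim 1.

Finally, let $H$ be a full staircase of order $m$. A {\it chain} is a sequence of vertices, with repetitions allowed, in which each term dominates all later terms. Let $N_i(H)\le W_i(H)$ count the chains with $i$ terms. A loop gives chains of every length, and a full staircase without loops is a transitive tournament. So $N_K(H)>0$, and the following claim completes the proof.

\medskip
{\it{\bf Claim 3.} If $H$ is a full staircase with $N_K(H)>0$, then $N_K(H)-\lambda\sigma\ge\kappa$.}
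\medskip

We use induction on $a+b+f(H)-\binom m2$. If $H$ has no loop, Claim 2 applies. Otherwise let $x$ be least with $x'=\varphi(x)\ge x$. Deleting $x\to x'$ gives a full staircase $H'$. Given a chain of $H$, insert $x,x'$ just before its first term that is at most $x$, or at the end if there is none. The result is a chain of $H$ but not of $H'$, and this map is injective. Hence $N_K(H)\ge N_K(H')+N_j(H)$.

Suppose $N_j(H)\ge\lambda$. If $N_K(H')>0$, we apply the induction hypothesis to $H'$. If not, $H'$ is a transitive tournament with $m\le k-2$. Then $\sigma=1-\theta$, where $\theta$ is the defect of $a$, $b$ and $k-2$ numbers from $\{0,1\}$. Lemma \ref{part}(i) gives $\theta\ge(L-j)+1\ge q$. So $-\lambda\sigma\ge(q-1)\lambda\ge\kappa$.

Suppose $N_j(H)<\lambda$. If $a,b\le q$, then $m\ge L$ and $N_j(H)\ge\binom Lj\ge P$, a contradiction. So some end has more than $q$ vertices. The Loomis--Whitney inequality \cite{LW} states that if all $j+1$ projections of a finite set of $(j+1)$-tuples along the coordinate directions have size at most $N$, then the set has size at most $N^{1+1/j}$. Deleting a term of a chain leaves a chain, and $\lambda\le q^j$. Hence $N_{j+1}(H)\le N_j(H)^{1+1/j}<\lambda q$.

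Move a vertex from the large end into $H$, as a new vertex $m+1$ with out-neighbours $1,\ldots,m$. This raises $N_K$ by $N_{j+1}(H)$ and $\sigma$ by at least $q$. It therefore lowers $N_K-\lambda\sigma$, and the induction hypothesis applies.
\end{proof}

\begin{corollary}\label{cor}
Let $H$ be any digraph and $a,b\ge1$. If $D(a,b,H)$ has order $n$ and surplus $\sigma\ge1$, then
\begin{align}
W_K(H)&\ge\left(1+\frac{\sigma-1}b\right)P,\label{c1}\\
W_K(H)&\ge(\sigma+1)P&&\text{if }b=1,\label{c2}\\
W_K(H)&\ge\min\left\{\sigma,\frac{\sigma+s/2}{21}\right\}P&&\text{if }s\ge21.\label{c3}
\end{align}
\end{corollary}
\begin{proof}
By Lemma \ref{reduce} we may assume $H$ is reduced. By (\ref{turan}) and (\ref{inner}), $W_K(H)>0$. Apply Lemma \ref{key} with $\nu=\min\{b,q\}$, or with $\nu=21$.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\it Constructions.} Take a balanced blow-up $V_1\Rightarrow\cdots\Rightarrow V_k$ in which $V_1,V_2,V_k$ are three largest classes and $|V_3|=\max\{s,2\}$. Add $h$ pairwise disjoint arcs, none of them a loop, inside $V_2$. A walk of length $k$ uses one new arc and one vertex from every other class. So the new digraph has size $g(n,k)+h$ and $\mu_k=hP$. The choice $h=1$ gives the necessity in (i), and $h=\lfloor t/P\rfloor$ gives the lower bound in (iii).

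For $h=1$, now delete an arc from the head of the new arc to $V_3$. The result has size $g(n,k)$ and $\mu_k=Q>0$. So it is extremal for $Q\le t<P$, and it is not a blow-up with $k$ classes. For $t\ge P$ the blow-ups are not extremal. This gives the necessity in (ii).

\medskip
For the upper bounds, let $D$ have order $n$ and size $g(n,k)+\varepsilon$ with $\varepsilon\ge0$. Take $a,b,y,H$ from Lemma \ref{ends} and put $M=W_K(H)$. Then
\begin{equation}\label{setup}
M\le(1+y)\mu_k(D),\qquad\sigma\ge\varepsilon+by,\qquad a\ge y.
\end{equation}
We may change the ends without changing $M$. Since $g(n+1,k)-g(n,k)=n-s$, adding a vertex to an end of size $x$ raises the surplus by $s-x$. It does not decrease $P$ or $s$. Moving $z$ vertices from $A$ to $B$ raises the surplus by $z(a-b-z)$.

\medskip
{\it{\bf Claim 4.} If $\varepsilon\ge1$, then $\mu_k(D)\ge P$. If $\varepsilon=0$, then $\mu_k(D)\ge Q$, unless $y=\sigma=0$ and $a,b\ge1$.}
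\medskip

{\it Case 1.} $y=0$. We may assume $\sigma\ge1$ or $ab=0$. Add a vertex to each empty end. The surplus is then positive, and (\ref{c1}) gives $\mu_k(D)\ge M\ge P$.

{\it Case 2.} $y\ge1$ and $b=0$. If $y\le s$, add a vertex to $B$. The surplus becomes at least $s$, and (\ref{c2}) gives $M\ge(1+y)P$. If $y>s$, move a vertex from $A$ to $B$. The surplus becomes at least $\varepsilon+y-1\ge1$, and (\ref{c2}) gives $M\ge(y+\varepsilon)P$. This suffices, since $yP\ge(1+y)Q$.

{\it Case 3.} $y\ge1$ and $b\ge1$. By (\ref{c1}), $M\ge(1+y+(\varepsilon-1)/b)P$. This suffices if $\varepsilon\ge1$. If $\varepsilon=0$, it gives $\mu_k(D)\ge(1-1/(b+by))P$, which is at least $Q$ when $b+by\ge s$. Otherwise $b+y<s$, and we add a vertex to $B$. The surplus becomes at least $by+s-b\ge(b+1)y+1$, and (\ref{c1}) gives $M\ge(1+y)P$.

This proves Claim 4, and with it part (i). We will use part (i) for smaller parameters in the next claim. With the convention $P(n,k)=1$ for $k\le3$, every digraph of order $n\ge k$ and size greater than $g(n,k)$ has $\mu_k\ge P(n,k)$. Indeed, outside the range $n\ge k+4\ge8$ we have $P(n,k)=1$, and (\ref{turan}) applies.

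\medskip
{\it{\bf Claim 5.} Let $G$ have the out-degree sequence of a balanced blow-up of order $n$ with $k$ classes. If every non-sink of $G$ dominates every sink and $\mu_k(G)>0$, then $\mu_k(G)\ge P$.}
\medskip

Let $U_1,\ldots,U_k$ be the classes of vertices of equal out-degree, in increasing order of out-degree, and let $m_i=|U_i|$. The vertices of $U_i$ have out-degree $m_1+\cdots+m_{i-1}$. Since $\mu_k(G)>0$, there is a least $i$ such that some vertex of $U=U_{i+1}\cup\cdots\cup U_k$ fails to dominate some vertex of $U_i$. By hypothesis $i\ge2$.

Let $G'$ be induced by $U\cup U_1$, let $n'$ be its order, and put $k'=k-i+1$. Counting out-degrees gives $f(G')>g(n',k')$. So $G'$ has $P(n',k')$ walks of length $k'$ with the same endpoints. Deleting their last vertex leaves distinct walks of length $k-i$ in $U$ with a common initial vertex.

Each vertex of $U$ has at least $m_i$ out-neighbours outside $U_1\cup\cdots\cup U_{i-1}$. From any of these we can continue freely through $U_{i-1},\ldots,U_2$ to a fixed vertex of $U_1$. Thus $\mu_k(G)\ge m_2\cdots m_iP(n',k')$. This is a product of at least $k-3$ of the numbers $m_1,\ldots,m_k$, so it is at least $P$. Claim 5 follows.

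\medskip
{\it Proof of (ii).} By (i) and (\ref{turan}), it suffices to show that $\varepsilon=0$ and $\mu_k(D)>0$ imply $\mu_k(D)\ge Q$. By Claim 4 we may assume $y=\sigma=0$ and $a,b\ge1$. If $M=0$, then $D(a,b,H)$ is a balanced blow-up by (\ref{turan}) and (\ref{inner}). The last assertion of Lemma \ref{ends} then shows that Claim 5 applies to $D$.

So let $M>0$; we show that $M\ge Q$. Turn $H$ into a reduced digraph by steps. If $W_K$ stays positive, Lemma \ref{key} with $\nu=q$ gives $M\ge(1-1/q)P\ge Q$. Otherwise some step turns $H_1$ into $H_2$, where $M\ge W_K(H_1)>0=W_K(H_2)$. Then $D(a,b,H_2)$ is a balanced blow-up, and $H_2$ consists of its $k-2$ inner classes. If the step is a sorting, Claim 5 applies to $D(a,b,H_1)$, and (\ref{inner}) gives $M\ge P$.

Suppose the step is a switch, which deletes $x\to x'$ and adds an arc $\xi$. If $x$ and $x'$ lay in different classes of $H_2$, then $x'\to x$ would be an arc of $H_2$ other than $\xi$. The staircase $H_1$ would then have a $2$-cycle and no loop, which is impossible. So $x$ and $x'$ lie in one class $V$.

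Add $x\to x'$ to $H_2$, and consider the walks that use this arc once and take one vertex from each other class. Their number $N$ is a product of $k-3$ class sizes, so $N\ge P$. If $\xi$ has an endpoint in a class $V'\ne V$ with $|V'|\ge2$, then at most $N/|V'|$ of these walks use $\xi$. As $|V'|\ge\max\{s,2\}$, we get $W_K(H_1)\ge Q$.

Otherwise every endpoint of $\xi$ outside $V$ forms a class by itself. If $x=x'$, we skip one such class and use the loop twice, which gives $N$ walks in $H_1$. If $x\ne x'$, the $N$ walks above are the only ones with $K$ vertices, and $\xi$ lies on all of them or on none. Since $W_K(H_1)>0$, it lies on none. In both cases $M\ge N\ge P$.

\medskip
{\it Proof of (iii).} It suffices to show that $\mu_k(D)\ge\varepsilon P$ whenever $1\le\varepsilon\le s/200$. If $y=0$, add a vertex to each empty end and apply (\ref{c3}).

Let $y\ge1$. We change the ends so that both are nonempty and the surplus is at least $sy/4$. If $b\ge s$, no change is needed. If $b<s$ and $y\le2s$, add $s-b$ vertices to $B$. The surplus becomes at least
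$$by+\frac{(s-b)^2}2\ge\frac y{2s}\left(bs+\frac{(s-b)^2}2\right)\ge\frac{sy}4.$$
If $b<s$ and $y>2s$, move $s-b$ vertices from $A$ to $B$. The surplus becomes at least $by+(s-b)(a-s)\ge sy/2$. Now (\ref{c3}) gives $M\ge syP/84\ge\varepsilon(1+y)P$, and (\ref{setup}) completes the proof. \hfill$\Box$

\section{Further discussion}

Lemma \ref{ends} also handles $k=3$, where $P=1$. For $t=1$ and $n\ge16$ the following formula is due to Huang and Lyu \cite{HL3}.

\begin{theorem}\label{three}
If $t\ge1$ and $n\ge7t$, then $ex(n,\mathscr F_{3,t+1})=\lfloor n^2/3\rfloor+t$.
\end{theorem}
\begin{proof}
For the lower bound, take a balanced blow-up with three classes whose middle class is largest. Add $t$ arcs from one vertex of that class to other vertices of it.

For the upper bound, let $\mu_3(D)\le t$, apply Lemma \ref{ends}, and put $m=n-a-b$. Since $f(H)=W_2(H)\le(1+y)t$, we have
$$f(D)\le ab+(a+b)m+t+(t-b)y.$$
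If $b\ge t$, this is at most $n^2/3+t$. If $b<t$, then $y\le a$ gives
$$f(D)\le(a+b)(m+t)+t\le(n+t)^2/4+t\le n^2/3+t.\qedhere$$
\end{proof}

Theorems \ref{main} and \ref{three} determine $ex(n,\F)$ for every $k\ge3$ and every $t$ once $n$ is large. We have not tried to optimize the constant $200$ in Theorem \ref{main}(iii), but the order of magnitude of its range cannot be improved in general. Let $n=sk$ with $s\ge5$ and $k\ge4$. In a balanced blow-up, move one vertex from $V_3$ to $V_1$, and add $s+1$ arcs from one half of $V_2$ to the other half. The result has size $g(n,k)+s$ and $\mu_k=(s-1/s)P$. So the formula in (iii) fails for $t=(s-1/s)P$.

Our results do not give $ex(n,\F)$ beyond these ranges of $t$, nor a description of $Ex(n,\F)$ for $t\ge Q$. These parts of Problem \ref{pro} remain open in general.

\end{document}
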